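\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Inf}{Inf}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Foulkes}{\phi^{(m^n)}_\nu}

\begin{document}

\title[Constituents of twisted Foulkes characters]{A short proof of the Paget--Wildon rules for twisted Foulkes characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paget and Wildon described the minimal and maximal constituents of twisted Foulkes characters by tuples of set families and multiset families. We obtain both rules from a single short argument in the symmetric group, using only Young symmetrizers and Frobenius reciprocity. The proof needs no Garnir relations, semistandard bases, highest-weight vectors or symmetric functions.
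\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $m$ and $n$ be natural numbers, and regard the wreath product $S_m \wr S_n$ as the subgroup of $S_{mn}$ preserving a division of $\{1,\ldots,mn\}$ into $n$ blocks of size $m$. For a partition $\nu$ of $n$, the irreducible character $\chi^\nu$ of $S_n$ may be inflated to this subgroup and then induced. The result is the \emph{twisted Foulkes character}
\[ \Foulkes = \bigl(\Inf_{S_n}^{S_m \wr S_n} \chi^\nu\bigr)\big\uparrow_{S_m \wr S_n}^{S_{mn}}, \]
which corresponds to the plethysm $s_\nu \circ s_{(m)}$. No combinatorial rule is known for its full decomposition. Paget and Wildon \cite{PW16} found rules for the constituents that are extreme in the dominance order $\unlhd$. The purpose of this paper is to give a short and elementary proof of their two rules.

The rules are expressed in the following terms.

\begin{definition}\leavevmode
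\begin{itemize}
\item[(i)] A \emph{set family} of \emph{shape} $(m^d)$ consists of $d$ different subsets of $\N$, each of size $m$. A \emph{multiset family} of \emph{shape} $(m^d)$ consists of $d$ different multisets on $\N$, each of size $m$.
\item[(ii)] A \emph{set family tuple} is a finite sequence of set families, and a \emph{multiset family tuple} is a finite sequence of multiset families. The \emph{weight} of a tuple is the sequence whose $i$th term counts all occurrences of $i$ in all of its families. When the weight is a partition, the conjugate partition is the \emph{type} of the tuple.
\item[(iii)] A tuple of type $\lambda$ is \emph{minimal} if no tuple of the same kind, with the same sequence of shapes, has a type $\mu \lhd \lambda$.
\end{itemize}
\end{definition}

We write $\lambda'$ for the conjugate of $\lambda$. An irreducible constituent $\chi^\lambda$ of a character is called \emph{minimal} or \emph{maximal} if $\lambda$ has this property, under $\unlhd$, among the labels of all the irreducible constituents. The results to be proved are the two main theorems of \cite{PW16}. In each, $\nu$ is a partition of $n$ and $\lambda$ is a partition of $mn$.

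\begin{theorem}[Paget--Wildon]\label{thm:min}
Put $\kappa = \nu$ for even $m$ and $\kappa = \nu'$ for odd~$m$, and let $k = \kappa_1$. The minimal constituents of $\Foulkes$ are exactly the $\chi^\lambda$ for which $\lambda$ is the type of a minimal set family tuple with shapes $(m^{\kappa'_1}), \ldots, (m^{\kappa'_k})$.
\end{theorem}

\begin{theorem}[Paget--Wildon]\label{thm:max}
Let $\ell = \nu_1$. The maximal constituents of $\Foulkes$ are exactly the $\chi^\lambda$ for which $\lambda'$ is the type of a minimal multiset family tuple with shapes $(m^{\nu'_1}), \ldots, (m^{\nu'_\ell})$.
\end{theorem}

\begin{example}
Take $m=3$ and $\nu = (3,1)$, so that $\kappa = (2,1,1)$, and abbreviate $\{a,b,c\}$ to $abc$. The minimal set family tuples are
\[ \bigl( \{123,124,125\}, \{123\} \bigr) \quad\text{and}\quad \bigl( \{123,124,134\}, \{123\} \bigr), \]
of weights $(4,4,2,1,1)$ and $(4,3,3,2)$. They give the minimal constituents $\chi^{(5,3,2,2)}$ and $\chi^{(4,4,3,1)}$. The only maximal constituent is $\chi^{(11,1)}$, which comes from the multiset family tuple $\bigl( \{111,112\}, \{111\}, \{111\} \bigr)$.
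\end{example}

Our proof rests on one classical fact, Lemma~\ref{lemma:words}: the character $\chi^\gamma$ appears in a permutation module of words if and only if one of the words fills the diagram of $\gamma$ with no repeat in a column. We apply it twice. For words of length $mn$ whose letters are numbers, it shows that Young permutation characters detect maximal constituents. For words of length $n$ whose letters are sets or multisets, a column with no repeat is just a family, and so the lemma produces the tuples in the two theorems.

Section~\ref{sec:background} compares this argument with the earlier proofs. Section~\ref{sec:prelim} contains the lemma and its first application, and Section~\ref{sec:proof} contains the second application and the proof of both theorems. These two sections use nothing from the rest of the paper. In Section~\ref{sec:corollaries} we recover the known multiplicities of the minimal and maximal constituents.

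\section{Background on earlier proofs}\label{sec:background}

The case of Theorem~\ref{thm:min} with $m$ odd and $\nu = (n)$ appears in \cite[Theorem~2.6]{PW11} and, in an equivalent form, in the work of Klivans and Reiner \cite[Proposition~5.10]{KR}. We know of three approaches to the general case. The second and third apply to every plethysm $s_\nu \circ s_\mu$.

\begin{itemize}
\item[(i)] The original proof \cite{PW16} builds homomorphisms out of Specht modules from downward closed families, and checks the Garnir relations by sign-reversing involutions. It has three versions: for sets with $m$ even, for sets with $m$ odd, and for multisets. It also yields some constituents that are not extreme, which we do not consider here.
\item[(ii)] In \cite{PW19}, Paget and Wildon avoid the Garnir relations by mapping out of sign-twisted Young permutation modules. They construct a model of the induced module from tableaux whose entries are tableaux, and use pre-orders on these objects to show that their maps are non-zero. A separate argument extracts a tuple from a constituent.
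\item[(iii)] The shortest earlier proof known to us is that of de Boeck, Paget and Wildon \cite[Theorem~1.5]{dBPW}. They give a basis of a composite of two Schur functors, indexed by plethystic semistandard tableaux, and apply highest-weight theory. As explained in \cite[\S 2.4]{BBP}, the last step amounts to comparing the monomial and Schur expansions of the plethysm. In either form, three further steps lead to Theorems~\ref{thm:min} and~\ref{thm:max}. One needs the theorem identifying plethysm with induction from wreath products, the formula for the involution $\omega$ on a plethysm, and a passage between semistandard tableaux and tuples, since a tuple satisfies no condition along rows.
\end{itemize}

The reduction in Lemma~\ref{lemma:maximal} is standard, and versions of it underlie both (ii) and (iii). The idea of testing against Young permutation modules in this problem is taken from \cite{PW19}. Lemma~\ref{lemma:words} is the case of Gamas's theorem \cite{Gamas} in which the vectors are drawn from a basis (see also \cite{Berget}), and we prove it by the familiar argument showing that a column-strict tableau survives a Young symmetrizer.

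The simplification lies in Proposition~\ref{prop:tuples}. Its statement could be extracted from (ii) or (iii), but we prove it directly, by observing that the relevant eigenspace of the base group is itself a permutation module of words. One lemma then gives both implications of both theorems, already in terms of tuples. No model of the induced module or of a Schur functor is constructed, and the three further steps in (iii) are replaced by computing the sign of a permutation that swaps two blocks.

\section{Preliminary results on words}\label{sec:prelim}

All modules are right modules over $\CC$. We shall use that $\sgn \times \chi^\gamma = \chi^{\gamma'}$ and that conjugation reverses the dominance order; see \cite[I.7, Example~2 and I.(1.11)]{Macdonald}.

\subsection{Young symmetrizers}
Let $\gamma$ be a partition of $r$, and number the boxes of its Young diagram from $1$ to $r$. Let $R$ and $C$ be the subgroups of $S_r$ that preserve each row and each column, respectively. The Young symmetrizer
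\[ c_\gamma = \sum_{\sigma \in C} \sum_{\rho \in R} \sgn(\sigma)\, \sigma\rho \]
is a non-zero multiple of an idempotent, and $c_\gamma \CC S_r$ affords $\chi^\gamma$ (see \cite[Theorem~4.3]{FH}, where left modules are used). Hence $\chi^\gamma$ appears in a module $V$ if and only if $V c_\gamma \ne 0$.

The group $S_r$ acts on the words of length $r$ in any alphabet by permuting positions. We view such a word as a filling of the diagram of $\gamma$, with its $i$th letter in box $i$.

\begin{lemma}\label{lemma:words}
Let $W$ be a finite set of words of length $r$ that is stable under~$S_r$. Then $\chi^\gamma$ appears in the permutation module $\CC W$ if and only if some word in $W$ fills the diagram of $\gamma$ with no letter repeated in a column.
\end{lemma}

\begin{proof}
A word with a repeat in a column is fixed by a transposition in $C$, and so is killed by $c_\gamma$. If every word in $W$ has such a repeat then $\CC W c_\gamma = 0$.

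Otherwise, order the alphabet and sort the columns of a word with no such repeat. This gives $w \in W$ whose columns strictly increase downwards. Let $1 \ne \sigma \in C$, and consider the highest row containing a box moved by $\sigma$. In this row each letter of $w\sigma$ is at least the corresponding letter of $w$, and at least one is greater. Therefore $w\sigma\rho \ne w$ for all $\rho \in R$. It follows that the coefficient of $w$ in $wc_\gamma$ is the number of $\rho \in R$ fixing $w$, and so $wc_\gamma \ne 0$.
\end{proof}

\subsection{Young permutation characters}
For a partition $\lambda$ of $r$, the Young permutation module $M^\lambda$ has as a basis the words in which each $i \in \N$ occurs exactly $\lambda_i$ times. Let $\pi^\lambda$ be its character.

\begin{lemma}\label{lemma:maximal}
For any character $\psi$ of $S_r$, the sets of partitions
\[ X = \{ \lambda : \langle \psi, \chi^\lambda \rangle \ne 0 \} \quad\text{and}\quad Y = \{ \lambda : \langle \psi, \pi^\lambda \rangle \ne 0 \} \]
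have the same maximal elements.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lemma:words} to $M^\lambda$. Filling row $i$ of the diagram of $\lambda$ with the letter $i$ shows that $\chi^\lambda$ appears in $M^\lambda$. Hence $X \subseteq Y$. If $\chi^\mu$ appears in $M^\lambda$ then some basis word fills the diagram of $\mu$ with strictly increasing columns. Its letters $1, \ldots, i$ lie in the top $i$ rows, for every $i$, and so $\lambda \unlhd \mu$. Hence each element of $Y$ is dominated by an element of the subset $X$, and the lemma follows.
\end{proof}

\section{Proof of Theorems~\ref{thm:min} and~\ref{thm:max}}\label{sec:proof}

To treat the theorems together, choose a linear character $\eps$ of $S_{mn}$, a partition $\gamma$ of $n$ and an alphabet $\mathcal{A}$ from either line of the following table.
\[
\begin{array}{c|c|l}
\eps & \gamma & \mathcal{A} \\ \hline
\sgn & \kappa & \text{subsets of $\N$ of size $m$} \\
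1 & \nu & \text{multisets on $\N$ of size $m$}
\end{array}
\]
By a \emph{$\gamma$-tuple} we mean a tuple of families of elements of $\mathcal{A}$ with shapes $(m^{\gamma'_1}), (m^{\gamma'_2}), \ldots$, one for each column of $\gamma$.

Take the blocks to be consecutive intervals, and write $S_m \wr S_n = B \rtimes S_n$. Here $B = S_m \times \cdots \times S_m$, and $S_n$ permutes the blocks while keeping the order within each. Swapping two blocks takes $m$ transpositions, so the sign character of $S_{mn}$ restricts to $\sgn^m$ on $S_n$. In both lines of the table we therefore have
\begin{equation}\label{eq:sign}
\eps\big\downarrow_{S_n} \times\, \chi^\nu = \chi^\gamma.
\end{equation}

\begin{proposition}\label{prop:tuples}
Let $\lambda$ be a partition of $mn$. Then $\langle \eps \times \Foulkes, \pi^\lambda \rangle \ne 0$ if and only if there is a $\gamma$-tuple of weight $\lambda$.
\end{proposition}

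\begin{proof}
By \eqref{eq:sign}, the character $\eps \times \Foulkes$ is induced from a module for $B \rtimes S_n$ on which each $g \in B$ acts as the scalar $\eps(g)$ and $S_n$ acts with character $\chi^\gamma$. By Frobenius reciprocity, $\langle \eps \times \Foulkes, \pi^\lambda \rangle$ is the multiplicity of $\chi^\gamma$ in the $\CC S_n$-module
\[ \{ v \in M^\lambda : vg = \eps(g) v \text{ for all } g \in B \} = M^\lambda \beta, \quad\text{where } \beta = \sum_{g \in B} \eps(g) g. \]

Call a basis word of $M^\lambda$ \emph{sorted} if it is weakly increasing on each block. Every $B$-orbit of words contains exactly one sorted word, and $g\beta = \pm\beta$ for $g \in B$. So the vectors $w\beta$ with $w$ sorted span $M^\lambda\beta$ and have disjoint supports. Such a vector is non-zero if and only if $\eps$ is trivial on the stabilizer of $w$ in $B$. This always holds if $\eps = 1$; if $\eps = \sgn$, it says that no block of $w$ has a repeated letter. Reading each block as a single letter of $\mathcal{A}$, we obtain a basis of $M^\lambda\beta$ indexed by
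\[ W = \{ (A_1, \ldots, A_n) \in \mathcal{A}^n : \text{each $i$ occurs $\lambda_i$ times in total in $A_1, \ldots, A_n$} \}. \]
If $\tau \in S_n$ and $w$ is sorted, then $w\tau$ is sorted and $(w\beta)\tau = (w\tau)\beta$. Hence $M^\lambda\beta \cong \CC W$ as $\CC S_n$-modules.

By Lemma~\ref{lemma:words}, $\chi^\gamma$ appears in $\CC W$ if and only if some word in $W$ fills the diagram of $\gamma$ with no repeat in a column. The columns of such a filling form a $\gamma$-tuple of weight $\lambda$, and every $\gamma$-tuple of weight $\lambda$ arises in this way.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:min} and~\ref{thm:max}]
By Lemma~\ref{lemma:maximal} and Proposition~\ref{prop:tuples}, $\chi^\mu$ is a maximal constituent of $\eps \times \Foulkes$ if and only if $\mu$ is maximal among the partitions that are weights of $\gamma$-tuples. Since conjugation reverses dominance, this holds if and only if $\mu'$ is the type of a minimal $\gamma$-tuple. Taking $\eps = 1$ and $\mu = \lambda$ gives Theorem~\ref{thm:max}. Taking $\eps = \sgn$ and $\mu = \lambda'$ gives Theorem~\ref{thm:min}, because $\chi^{\lambda'}$ is a maximal constituent of $\sgn \times\, \Foulkes$ exactly when $\chi^\lambda$ is a minimal constituent of $\Foulkes$.
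\end{proof}

\begin{example}
Return to $m = 3$ and $\nu = (3,1)$, and take $\eps = \sgn$ and $\lambda = (4,4,2,1,1)$ in Proposition~\ref{prop:tuples}. All four sets in a word of $W$ must contain $1$ and $2$, so $W$ consists of the twelve rearrangements of $(123,123,124,125)$. Thus $M^\lambda\beta \cong M^{(2,1,1)}$, which contains $\chi^\kappa = \chi^{(2,1,1)}$. A filling with no repeat in a column has $123$, $124$, $125$ in its first column and $123$ in its second. This is the first tuple displayed in the introduction.
\end{example}

\section{Corollaries}\label{sec:corollaries}

Keep the notation of Section~\ref{sec:proof} and fix a total order on $\mathcal{A}$. A filling is \emph{semistandard} if its rows weakly increase and its columns strictly increase. Let $N(\lambda)$ be the number of semistandard fillings of the diagram of $\gamma$ by elements of $\mathcal{A}$ in which each $i$ occurs $\lambda_i$ times in total. The following results were obtained in \cite{dBPW} in the language of symmetric functions. To deduce them we use Young's rule \cite[Theorem~14.1]{James}: the multiplicity of $\chi^\gamma$ in the permutation module on the rearrangements of a word is the number of these rearrangements that are semistandard fillings of the diagram of $\gamma$.

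\begin{corollary}\label{cor:count}
For every partition $\lambda$ of $mn$ we have $\langle \eps \times \Foulkes, \pi^\lambda \rangle = N(\lambda)$.
\end{corollary}

\begin{proof}
By the proof of Proposition~\ref{prop:tuples}, the left-hand side is the multiplicity of $\chi^\gamma$ in $\CC W$. Apply Young's rule to each orbit of $S_n$ on $W$.
\end{proof}

\begin{corollary}
A maximal constituent $\chi^\lambda$ of $\eps \times \Foulkes$ has multiplicity $N(\lambda)$.
\end{corollary}

\begin{proof}
By Young's rule, $\pi^\lambda$ is the sum of $\chi^\lambda$ and characters $\chi^\mu$ with $\mu \rhd \lambda$. None of the latter appears in $\eps \times \Foulkes$, so Corollary~\ref{cor:count} gives the result.
\end{proof}

\end{document}
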